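\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DB}{D_{\underline{B}*}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The spectrum of generic H\"older level sets]{The dimension spectrum of generic H\"older level sets on self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The H\"older thickness $D_*(\alpha,F)$ of a compact set $F$ is the essential supremum of the Hausdorff dimensions of the level sets of the generic $1$-H\"older-$\alpha$ function on $F$. We describe the exceptional levels. On every compact set, no level set of the generic function has dimension above $D_*(\alpha,F)$. Let $0<\alpha<1$. On every self-similar set which is not totally disconnected, with arbitrary overlaps, the levels in the range whose level set has dimension at most $s$ form a set of dimension $\alpha^{-1}\sup\{\beta\le\alpha: D_*(\beta,F)\le s\}$. Under the open set condition we express the thickness, and hence this spectrum, through combinatorial moduli, assuming neither symmetry nor finite ramification. For these sets it follows that the Hausdorff and the lower box versions of the thickness coincide, and that the thickness is convex and continuous on $[0,1)$. We also obtain formulas for the point of phase transition and for the topological Hausdorff dimension.
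\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kirchheim \cite{K} proved that the generic continuous function on $[0,1]^d$ has level sets of Hausdorff dimension $d-1$ at all levels interior to its range. Balka, Buczolich and Elekes \cite{BBE1} found the corresponding number for any compact set $F$ which is not totally disconnected. It is $\dim_{tH}F-1$, where $\dim_{tH}$ is the topological Hausdorff dimension. The picture is very uniform: no level set of the generic function has larger dimension, and on a self-similar set every level interior to the range has exactly this dimension \cite{BBE2}.

Buczolich, Maga and V\'ertesy \cite{BMV1} began the study of the same question for generic $1$-H\"older-$\alpha$ functions. Such a function cannot send all its level sets through the narrowest places of $F$. They introduced the H\"older thickness $D_*(\alpha,F)$, and proved that on a connected self-similar set it is the dimension of the level set at almost every level in the range. In \cite{BMV2,BMV3} they estimated it for the Sierpi\'nski triangle $\Delta$. They also constructed sets with a phase transition, where the thickness is constant for small $\alpha$ and then increases. Buczolich and Maga \cite{BM} introduced the lower box version $\DB(\alpha,F)$ and an upper box version.

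Two basic questions remain. What happens on the null set of levels which the definition of $D_*$ ignores? And which geometric quantity does the thickness of a self-similar set measure? The second question contains the problem, discussed in \cite{BM,BMV3}, of whether $D_*$ and $\DB$ can differ under the open set condition (OSC). We answer the first question for self-similar sets with arbitrary overlaps, and the second under the OSC.

In Section \ref{sec:compact} we show that on any compact set the generic function has no exceptionally large level set (Theorem \ref{thm:all}). Exceptionally small ones, in contrast, can be abundant. Let $F$ be a self-similar set which is not totally disconnected, and let $0<\alpha<1$. Our main result, Theorem \ref{thm:spectrum} in Section \ref{sec:spectrum}, says that the generic $1$-H\"older-$\alpha$ function $f$ satisfies
\begin{equation}\label{eq:intro1}
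\dim_H\{r\in f(F):\dim_H f^{-1}(r)\le s\}=\frac1\alpha\sup\{\beta\in[0,\alpha]:D_*(\beta,F)\le s\}
\end{equation}
for all $s\ge0$ simultaneously. Thus the level sets of a single generic function are multifractal as soon as the thickness is not constant on $[0,\alpha]$, and their spectrum is the inverse function of the thickness, divided by $\alpha$. The same method shows that the upper box dimension of the level set is $\dim_HF-\alpha$ at almost every level in the range (Theorem \ref{thm:upperbox}).

In Sections \ref{sec:lower} and \ref{sec:upper} we turn to the thickness itself. Let $\tau_F(p)$ be the exponential growth rate of the combinatorial $p$-modulus of the chains of dyadic cubes which cross an annulus in $F$. We prove two estimates in terms of $\tau_F$, both valid for all compact sets. In Section \ref{sec:exact} we see that under the OSC they match:
\begin{equation}\label{eq:intro2}
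D_*(\alpha,F)=\DB(\alpha,F)=\max\Big\{0,\ \sup_{p\ge1}\big(\tau_F(p)+(p-1)\alpha\big)\Big\}\qquad(0\le\alpha<1).
\end{equation}
This applies to infinitely ramified sets such as the Sierpi\'nski carpet and the Menger sponge. It shows that the gap between $D_*$ and $\DB$ hoped for in \cite{BMV3} does not occur under the OSC. It also locates the phase transition, and for $\alpha=0$ it computes $\dim_{tH}F$ from a count of disjoint paths. (For earlier work on $\dim_{tH}$ of fractal squares see \cite{MZ}.) Combining \eqref{eq:intro1} and \eqref{eq:intro2} we obtain a multifractal formalism for level sets:
\begin{equation}\label{eq:intro3}
\dim_H\{r\in f(F):\dim_H f^{-1}(r)=s\}=\min\Big\{1,\ \frac1\alpha\inf_{p>1}\frac{s-\tau_F(p)}{p-1}\Big\}
\end{equation}
whenever $D_*(0,F)\le s\le D_*(\alpha,F)$.

Several of our tools come from elsewhere. Combinatorial modulus, and its relation to tangent sets, belong to the theory of conformal dimension \cite{KL,BoK,CP,Ki,Mu}, and microsets are due to Furstenberg \cite{Fu}. The iteration of covers with unequal diameters in Section \ref{sec:lower} is close in spirit to the work of Falconer \cite{Fa1} and Eriksson-Bique \cite{EB}. The adaptive choice of $p$ in Section \ref{sec:upper} is modelled on Blackwell's approachability argument \cite{Bl}.

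\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $F\subset\R^d$ is non-empty and compact. We write $\lambda$ for Lebesgue measure on $\R$, $|J|$ for the length of an interval, $\|f\|$ for the supremum norm, and $\osc(f,A)$ for the diameter of $f(A)$. The empty set has dimension $0$, and $\sup\emptyset=0$. A self-similar set is the attractor of finitely many contracting similarities, and has more than one point. No separation condition is assumed unless stated.

For $0<\alpha\le1$ put
\[
[f]_\alpha=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha},\qquad C^\alpha_c(F)=\{f:F\to\R:[f]_\alpha\le c\},
\]
and let $C_c^0(F)=C(F)$. These spaces carry the supremum metric, and genericity is meant in the sense of Baire category. The value of $c>0$ is immaterial, as one can multiply functions by constants. Let $D_*^f(F)$ be the essential supremum of $r\mapsto\dim_Hf^{-1}(r)$. Following \cite{BMV1}, set
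\[
D_*(\alpha,F)=\sup_{\mathcal G}\inf_{f\in\mathcal G}D_*^f(F),
\]
where $\mathcal G$ runs over the dense $G_\delta$ subsets of $C_1^\alpha(F)$. Replacing Hausdorff dimension by lower box dimension defines $\DB(\alpha,F)\ge D_*(\alpha,F)$.

We use the following results. Part (a) is from \cite{BBE1}, and the others are \cite[Theorems 3.3, 3.4 and Lemma 4.2]{BMV1}.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(a)]
\item The generic $f\in C(F)$ satisfies
\[
\sup_r\dim_Hf^{-1}(r)=D_*^f(F)=D_*(0,F)=\max\{0,\dim_{tH}F-1\}.
\]
\item For $0<\alpha\le1$ the generic $f\in C_1^\alpha(F)$ satisfies $D^f_*(F)=D_*(\alpha,F)$, and $D_*(\cdot,F)$ is non-decreasing on $(0,1]$.
\item For $0<\alpha\le1$ the Lipschitz functions with $[f]_\alpha<1$ are dense in $C_1^\alpha(F)$.
\end{enumerate}
\end{theorem}

For $s>0$ let $N_s(f)=\{r\in\R:\cH^s(f^{-1}(r))=0\}$. We call $f$ \emph{$s$-thin} if almost every $r$ belongs to $N_s(f)$. The Hausdorff content $\cH^s_\infty$ has the same null sets as $\cH^s$ and can be computed with open covers. Hence $(f,r)\mapsto\cH^s_\infty(f^{-1}(r))$ is upper semicontinuous on $C(F)\times\R$. Consequently $N_s(f)$ is a $G_\delta$ set, and for closed $R\subset\R$ the set
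\[
\cU(s,\eps,R)=\{f\in C(F):\cH^s_\infty(f^{-1}(r))<\eps\text{ for all }r\in R\}
\]
is open. By Fatou's lemma $f\mapsto\int\cH^s_\infty(f^{-1}(r))\,dr$ is also upper semicontinuous, so the $s$-thin functions form a $G_\delta$ set. Theorem \ref{thm:known} now gives the following criterion.

\begin{lemma}\label{lem:criterion}
Let $0\le\alpha\le1$ and $s>0$. If $s>D_*(\alpha,F)$, then the $s$-thin functions are dense in $C_1^\alpha(F)$. If $s<D_*(\alpha,F)$, then they are not.
\end{lemma}

As $\bigcup_cC_c^\alpha(F)$ is dense in $C(F)$, it follows that $D_*(\cdot,F)$ is non-decreasing on all of $[0,1]$.

\begin{lemma}\label{lem:ext}
Let $E\subset X\subset\R^d$, with $E$ compact, and let $0\le\alpha\le1$. If $f\in C_c^\alpha(X)$, $g\in C^\alpha_c(E)$ and $|g-f|\le\eps$ on $E$, then $g$ has an extension in $C_c^\alpha(X)$ within $\eps$ of $f$.
\end{lemma}

\begin{proof}
Extend $g$ by the theorem of McShane or Tietze, and truncate it between $f-\eps$ and $f+\eps$.
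\end{proof}

Let $\cD_n$, $n\ge0$, be the family of closed dyadic cubes of side $2^{-n}$, and let $\cD_n(X)$ consist of those which meet $X$. A dyadic cube always means a member of some $\cD_n$, and $n$ is its \emph{generation}. The side of $Q$ is $\ell(Q)$, and $kQ$ is the concentric cube of side $k\ell(Q)$. Put
\[
V_n(f)=\sum_{P\in\cD_n(F)}\osc(f,F\cap P).
\]

\begin{lemma}\label{lem:var}
Let $f\in C(F)$ and $s\ge0$. If $V_n(f)\le2^{ns}$ for infinitely many $n$, then almost every level set has lower box dimension at most $s$. If this holds for all large $n$, the same is true for upper box dimension.
\end{lemma}

\begin{proof}
We have $\int\#\cD_n(f^{-1}(r))\,dr\le V_n(f)$. So the sum of $n^{-2}2^{-ns}\#\cD_n(f^{-1}(r))$ over the indices $n\ge1$ in question is finite for almost every $r$.
\end{proof}

Finally we recall Frostman's lemma \cite[Theorem 8.8]{Ma}.

\begin{theorem}\label{thm:frostman}
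For $0<t\le1$ there is $c_t>0$ with the following property. If $T\subset\R$ is Borel and $\cH^t_\infty(T)>0$, then some measure $\nu$ with compact support in $T$ satisfies $\nu(\R)\ge c_t\cH_\infty^t(T)$ and $\nu(I)\le|I|^t$ for all intervals $I$.
\end{theorem}

\section{Level sets on arbitrary compact sets}\label{sec:compact}

We first remove the words ``almost every'' from the upper bound on the dimension of level sets.

\begin{theorem}\label{thm:all}
Let $0\le\alpha\le1$. The generic $f\in C_1^\alpha(F)$ satisfies $\dim_Hf^{-1}(r)\le D_*(\alpha,F)$ for every $r\in\R$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:known}(a) we may assume $\alpha>0$. Fix $s>D_*(\alpha,F)$ and $\eps>0$. It suffices to approximate every $s$-thin $g$ with $[g]_\alpha<1$ by elements of $\cU(s,3\eps,\R)\cap C^\alpha_1(F)$.

Since $s>D_*(0,F)$, the open set $\cU(s,\eps,\R)$ is non-empty, so it contains a Lipschitz function $v$. The set $\{r:\cH^s_\infty(g^{-1}(r))<\eps\}$ is open, and its complement is a compact null set. Hence it contains a finite union $R$ of non-degenerate closed intervals, two of them unbounded, with $\lambda(\R\setminus R)$ as small as we like. The function $\psi(y)=\int_0^y1_R$ is $1$-Lipschitz and close to the identity. Each set $\psi^{-1}(r)$ is an interval $[a,b]$, possibly degenerate, with $a,b\in R$.

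For small $\eta>0$ the function $f_\eta=\psi\circ g+\eta v$ lies in $C_1^\alpha(F)$ and is close to $g$. Suppose that $\cH^s_\infty(f_{\eta_n}^{-1}(r_n))\ge3\eps$ along a sequence $\eta_n\to0+$. We may assume that $r_n\to r$. Write $\psi^{-1}(r)=[a,b]$, and choose an open set $W\supset g^{-1}(\{a,b\})$ with $\cH_\infty^s(W)<2\eps$. For large $n$ the set $f_{\eta_n}^{-1}(r_n)$ lies in $W\cup g^{-1}((a,b))$, which is a neighbourhood of $(\psi\circ g)^{-1}(r)$ in $F$. Its part in $g^{-1}((a,b))$ lies in a level set of $v$. So its content is less than $3\eps$, a contradiction.
\end{proof}

We will often modify a Lipschitz function separately between pairs of nearby levels.

\begin{definition}
A \emph{ramp} of $f:F\to\R$ over $J=[a,b]$ is a function $u:F\to[0,|J|]$ which equals $0$ on $\{f\le a\}$ and $|J|$ on $\{f\ge b\}$.
\end{definition}

\begin{lemma}\label{lem:glue}
Let $0<\beta<1$ and let $f$ be $M$-Lipschitz with $[f]_\beta<1$. The following holds for all small $h>0$. Let $J_0,\dots,J_{n-1}$ be non-overlapping closed intervals of length $h$, listed from left to right, and let $u_j$ be a ramp of $f$ over $J_j$ with $[u_j]_\beta\le\frac12$. Put $g=\sum_ju_j$ and $\psi(y)=\lambda\big((-\infty,y]\cap\bigcup_jJ_j\big)$. Then
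\[
g\in C_1^\beta(F),\qquad\|g-\psi\circ f\|\le h,\qquad g^{-1}(jh+r)=u_j^{-1}(r)\quad(0<r<h).
\]
\end{lemma}

\begin{proof}
On $f^{-1}(J_j)$ we have $g=jh+u_j$, and elsewhere $g=\psi\circ f$ takes values in $h\mathbb Z$. This gives the last two assertions. If $|x-y|\le h/M$, then $u_j(x)\ne u_j(y)$ for at most two indices, so $|g(x)-g(y)|\le|x-y|^\beta$. Otherwise
\[
|g(x)-g(y)|\le|f(x)-f(y)|+2h\le\big([f]_\beta+2M^\beta h^{1-\beta}\big)|x-y|^\beta.\qedhere
\]
\end{proof}

If the intervals are consecutive and cover $f(F)$, then $\min J_0+g$ is within $h$ of $f$. To produce ramps over $J=[a,a+h]$ we start from
\begin{equation}\label{eq:vJ}
v_J=\min\{2,\max\{-1,3(f-a)/h-1\}\},\qquad[v_J]_\beta\le3(M/h)^\beta.
\end{equation}
This function equals $-1$ on $\{f\le a\}$ and $2$ on $\{f\ge a+h\}$.

\begin{lemma}\label{lem:stable}
Let $0\le\alpha<1$. If a compact set $E$ is a countable union of bi-Lipschitz images of compact subsets of $F$, then $D_*(\alpha,E)\le D_*(\alpha,F)$.
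\end{lemma}

\begin{proof}
Let $s>D_*(\alpha,F)$. By Lemma \ref{lem:ext}, restriction to a compact subset is a continuous open surjection between the spaces $C_1^\alpha$. Therefore density of the $s$-thin functions passes to compact subsets and, by Baire's theorem, to compact sets which are countable unions of compact sets with this property. It remains to treat a bi-Lipschitz image $E$ of a set with this property. The case $\alpha=0$ is clear.

If $\alpha>0$, there is $K$ such that every element of $C_c^\alpha(E)$ is a uniform limit of $s$-thin elements of $C^\alpha_{Kc}(E)$. Let $f$ be $M$-Lipschitz on $E$ with $[f]_\alpha<1$. Approximate $v_J$ in this way, truncate to $[0,1]$, and multiply by $h$. We get an $s$-thin ramp $u$ over $J$ with $[u]_\alpha\le3KM^\alpha h^{1-\alpha}$. Now Lemma \ref{lem:glue} approximates $f$ by $s$-thin elements of $C_1^\alpha(E)$.
\end{proof}

The next theorem says that on a small prescribed set of levels, the generic function does as well as a function with a smaller H\"older exponent. Recall that the Assouad dimension $\dim_AR$ of $R\subset\R$ is the infimum of those $t$ for which there is $C$ such that, for every interval $J$ and $0<\delta<|J|$, the set $R\cap J$ can be covered by $C(|J|/\delta)^t$ intervals of length $\delta$.

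\begin{theorem}\label{thm:prescribed}
Let $0<\beta<\alpha<1$, and let $R\subset\R$ be compact with $\dim_AR<\beta/\alpha$. The generic $f\in C_1^\alpha(F)$ satisfies $\dim_Hf^{-1}(r)\le D_*(\beta,F)$ for every $r\in R$.
\end{theorem}

\begin{proof}
Put $t=\beta/\alpha$ and fix $s>D_*(\beta,F)$. The condition $R\subset N_s(g)$ defines a $G_\delta$ set. So it suffices to approximate an $M$-Lipschitz $f$ with $[f]_\alpha<1$ by elements of $C_1^\alpha(F)$ which satisfy it. Since $\lambda(R)=0$, we can cover $f(F)$ by consecutive intervals of length $h$ with no endpoint in $R$. Let $J=[a,b]$ be one of them. By Lemma \ref{lem:glue} it is enough to find a ramp $u$ over $J$ with
\[
[u]_\alpha\le Ch^{1-\alpha}\qquad\text{and}\qquad R\cap J\subset N_s(a+u),
\]
where $C$ does not depend on $J$ or $h$.

Let $I$ run over the components of $(a,b)\setminus R$. For a fixed $t'\in(\dim_AR,t)$, at most $C2^{jt'}$ of them are longer than $2^{-j}h$. Hence $\Sigma:=\sum_I|I|^t\le Ch^t$. Let $\chi:J\to[0,1]$ be the absolutely continuous increasing bijection with slope $|I|^{t-1}/\Sigma$ on each $I$. Put $H=3(M/h)^\beta$. By Theorem \ref{thm:all} and \eqref{eq:vJ}, there is $v\in C_H^\beta(F)$ with $N_s(v)=\R$ such that $v<0$ on $\{f\le a\}$ and $v>1$ on $\{f\ge b\}$.

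For $I=(a',b')$, the sets $A=\{v\le\chi(a')\}$ and $B=\{v\ge\chi(b')\}$ are at distance at least $\delta_I=(|I|^t/(\Sigma H))^{1/\beta}$. Let $d_A=\min\{\dist(\cdot,A),\delta_I\}$, where the distance from the empty set is infinite, and define $d_B$ likewise. Set
\[
u_I=|I|\frac{d_A}{d_A+d_B},\qquad u=\sum_Iu_I.
\]
Since $d_A+d_B\ge\delta_I$, the function $u_I$ is $|I|/\delta_I$-Lipschitz. Its values lie in $[0,|I|]$, so $[u_I]_\alpha\le|I|\delta_I^{-\alpha}=(\Sigma H)^{1/t}$. As $\sum|I|=h$, the function $u$ is a ramp over $J$.

Let $x,y\in F$. The components $I$ for which $\chi(I)$ lies between $v(x)$ and $v(y)$ satisfy
\[
\sum|I|\le\Big(\sum|I|^t\Big)^{1/t}\le\big(\Sigma|v(x)-v(y)|\big)^{1/t}\le(\Sigma H)^{1/t}|x-y|^\alpha.
\]
At most two other components have $u_I(x)\ne u_I(y)$. Thus $[u]_\alpha\le3(\Sigma H)^{1/t}\le Ch^{1-\alpha}$.

Finally, if $v(x)\in\chi(I)$, then $a+u(x)\in I$. If $v(x)=\chi(r)$ with $r\in R\cap J$, then $a+u(x)=r$. In the remaining cases $a+u(x)\in\{a,b\}$. So $(a+u)^{-1}(r)=v^{-1}(\chi(r))$ is $\cH^s$-null for every $r\in R\cap J$.
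\end{proof}

\section{The spectrum of level sets on self-similar sets}\label{sec:spectrum}

In this section $F$ is self-similar and $0<\alpha<1$. We use the following elementary property: there is $c_F\in(0,1)$ such that for all $x\in F$ and $0<\delta\le1$,
\begin{equation}\label{eq:copy}
\text{some similarity of ratio at least $c_F\delta$ maps $F$ into $F\cap B(x,\delta)$.}
\end{equation}

Our aim is to show that Theorem \ref{thm:prescribed} is sharp. We construct a function near which the levels with small level sets are rare, and we insert copies of it into a given function so that their ranges cover the whole range. We begin with the insertion. It is essential that the places of the copies are chosen before the function to be copied.

\begin{lemma}\label{lem:plant}
Let $K>0$ and let $\cU\subset C_1^\alpha(F)$ be non-empty and open. There are finitely many similarities $S_i:F\to F$ and increasing affine maps $\phi_i:\R\to\R$ with the following property. For every $w:F\to[0,1]$ with $[w]_\alpha\le K$ there is $f\in\cU$ such that
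\[
f\circ S_i=\phi_i\circ w\quad\text{for all }i,\qquad f(F)\subset\bigcup_i\phi_i([0,1]).
\]
\end{lemma}

\begin{proof}
Take an $M$-Lipschitz $f_0\in\cU$ with $[f_0]_\alpha<1$. We choose first $\kappa>0$ and then $\delta>0$ small. Let $\{x_i\}$ be a maximal $5\delta$-separated subset of $F$, and let $S_i$ be given by \eqref{eq:copy} for $B(x_i,\delta)$. Put
\[
\phi_i(y)=f_0(x_i)+\kappa\delta^\alpha(y-\tfrac12),\qquad I_i=\phi_i([0,1]).
\]
For small $\delta$ we have $f_0(F\cap B(x_i,5\delta))\subset I_i$, so the intervals $I_i$ cover $f_0(F)$.

Given $w$, extend $\phi_i\circ w\circ S_i^{-1}$ to a function $w_i:F\to I_i$ with $[w_i]_\alpha\le\kappa Kc_F^{-\alpha}$. Let $\chi_i:F\to[0,1]$ be $1/\delta$-Lipschitz, equal to $1$ on $B(x_i,\delta)$ and to $0$ outside $B(x_i,2\delta)$. Define
\[
v_i=\chi_i\cdot(w_i-f_0),\qquad f=f_0+\sum_iv_i.
\]
On $B(x_i,5\delta)$ we have $|w_i-f_0|\le\kappa\delta^\alpha$. Considering $|x-y|\le\delta$ and $|x-y|>\delta$ separately, we get
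\[
[v_i]_\alpha\le(2+Kc_F^{-\alpha})\kappa+M\delta^{1-\alpha}.
\]
The $v_i$ have disjoint supports, so $[f]_\alpha\le[f_0]_\alpha+2\max_i[v_i]_\alpha$ and $\|f-f_0\|\le\kappa\delta^\alpha$. Thus $f\in\cU$ for a choice of $\kappa$ and $\delta$ which does not depend on $w$. On $B(x_i,2\delta)$ the value of $f$ is a convex combination of two points of $I_i$, and outside these balls $f=f_0$. The assertions follow.
\end{proof}

In the next lemma the point is that $K$ does not depend on $\Lambda$ and $\eps$.

\begin{lemma}\label{lem:stair}
Let $0<\beta\le\alpha$, $t=\beta/\alpha$ and $0<s<D_*(\beta,F)$. There is $K$ such that for all $\Lambda,\eps>0$ one can find $w:F\to[0,1]$ with $[w]_\alpha\le K$, and $\eta>0$, for which
\[
\cH^t_\infty\big(N_s(g)\cap[-\eta,1+\eta]\big)<\eps\qquad\text{whenever }[g]_\alpha\le\Lambda\text{ and }\|g-w\|<\eta.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:criterion} there are $c>0$ and an $M$-Lipschitz $f$ with $[f]_\beta<1$ such that no $s$-thin element of $C_1^\beta(F)$ is within $3c$ of $f$. Let $\Omega=\osc(f,F)$. For small $h$, cover $[\min f,\max f]$ by at most $\Omega/h+1$ consecutive intervals of length $h$. Call such an interval \emph{hard} if $f$ has no $s$-thin ramp $u$ over it with $[u]_\beta\le\frac12$.

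The hard intervals have total length greater than $2c$. Otherwise Lemma \ref{lem:glue}, applied to the other intervals, would give an $s$-thin $g\in C_1^\beta(F)$ with $\osc(g-f,F)\le2c+2h$. After adding a constant to $g$, this contradicts the choice of $f$.

Let $L$ be a large integer. Starting with the first hard interval, keep every $L$th one, and call the kept intervals $J_0,\dots,J_{n-1}$ from left to right. If $h$ is small in terms of $L$, then
\begin{equation}\label{eq:nh}
2c/L\le nh\le(\Omega+1)/L.
\end{equation}
Define
\[
w(x)=\frac1{nh}\,\lambda\Big((-\infty,f(x)]\cap\bigcup_jJ_j\Big).
\]
The left endpoints of the $J_j$ are $Lh$-separated. So an interval of length $l$ meets $\bigcup J_j$ in a set of measure at most $l/L+\min\{l,h\}$. By \eqref{eq:nh},
\[
[w]_\alpha\le\frac{[f]_\alpha+LM^\alpha h^{1-\alpha}}{2c}\le K:=\frac{[f]_\alpha+1}{2c},
\]
again for $h$ small in terms of $L$.

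Let $\eta<1/(2n)$, let $g$ be as in the statement, and put
\[
T_j=N_s(g)\cap\Big[\frac jn+\eta,\frac{j+1}n-\eta\Big]\qquad(0\le j<n).
\]
Suppose that $\cH^t_\infty(T_j)>0$, and take the measure $\nu$ given by Theorem \ref{thm:frostman}. Consider
\[
u(x)=h\,\frac{\nu((-\infty,g(x)])}{\nu(\R)}.
\]
We have $w\le j/n$ on $\{f\le\min J_j\}$ and $w\ge(j+1)/n$ on $\{f\ge\max J_j\}$. Hence $u$ is a ramp of $f$ over $J_j$. With countably many exceptions, each value of the distribution function of $\nu$ is taken at a single point, and this point lies in the support of $\nu$. The corresponding level set of $u$ is therefore $g^{-1}(r)$ for some $r\in T_j$. So $u$ is $s$-thin. Moreover, $[u]_\beta\le h\Lambda^t/\nu(\R)$. Since $J_j$ is hard, $\nu(\R)<2h\Lambda^t$, and so $\cH^t_\infty(T_j)\le2h\Lambda^t/c_t$.

Summing over $j$ and using \eqref{eq:nh}, we obtain
\[
\cH^t_\infty\big(N_s(g)\cap[-\eta,1+\eta]\big)\le\frac{2\Lambda^t(\Omega+1)}{c_tL}+(n+1)(2\eta)^t.
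\]
Choose $L$ large, then $h$ small, and finally $\eta$ small.
\end{proof}

\begin{theorem}\label{thm:exceptional}
Let $0<\beta\le\alpha$ and $0<s<D_*(\beta,F)$. The generic $f\in C_1^\alpha(F)$ satisfies
\[
\cH^{\beta/\alpha}\big(\{r\in f(F):\cH^s(f^{-1}(r))=0\}\big)=0.
\]
\end{theorem}

\begin{proof}
Let $t=\beta/\alpha$, and let $\cU\subset C_1^\alpha(F)$ be non-empty and open. Take $K$ from Lemma \ref{lem:stair}, and then $S_i,\phi_i$ from Lemma \ref{lem:plant}. There is $\Lambda$ such that for every $g\in C_1^\alpha(F)$ the functions $g_i=\phi_i^{-1}\circ g\circ S_i$ satisfy $[g_i]_\alpha\le\Lambda$. Given $\eps>0$, take $w$ and $\eta$ from Lemma \ref{lem:stair}, and the corresponding $f\in\cU$ from Lemma \ref{lem:plant}.

For all $g\in C_1^\alpha(F)$ near $f$ we have $\|g_i-w\|<\eta$ and $g(F)\subset\bigcup_i\phi_i([-\eta,1+\eta])$. Also $N_s(g)\subset\phi_i(N_s(g_i))$ for each $i$. Consequently
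\[
\cH^t_\infty(N_s(g)\cap g(F))\le\eps\sum_i(\phi_i')^t.
\]
The maps $\phi_i$ do not depend on $\eps$. So for every $k\ge1$, the inequality $\cH^t_\infty(N_s(g)\cap g(F))<1/k$ holds on a dense open set of functions $g$.
\end{proof}

\begin{theorem}\label{thm:spectrum}
Let $F$ be a self-similar set which is not totally disconnected, let $0<\alpha<1$, and put
\[
t(s)=\frac1\alpha\sup\{\beta\in[0,\alpha]:D_*(\beta,F)\le s\}.
\]
The generic $f\in C_1^\alpha(F)$ satisfies
\begin{equation}\label{eq:le}
\dim_H\{r\in f(F):\dim_Hf^{-1}(r)\le s\}=t(s)\qquad\text{for all }s\ge0.
\end{equation}
If $D_*(\cdot,F)$ is continuous on $[0,\alpha]$, then it also satisfies
\begin{equation}\label{eq:eq}
\dim_H\{r\in f(F):\dim_Hf^{-1}(r)=s\}=t(s)\qquad\text{for all }s\in[D_*(0,F),D_*(\alpha,F)].
\end{equation}
\end{theorem}

\begin{proof}
For $0<t<1$ let $A_t$ be the set of positive integers $n$ for which the fractional part of $n\sqrt2$ is less than $t$, and put
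\[
R_t=\Big\{\sum_{n\in A_t}e_n2^{-n}:e_n\in\{0,1\}\Big\}\subset[0,1].
\]
These compact sets increase with $t$. By Weyl's theorem any $k$ consecutive positive integers contain $tk+o(k)$ elements of $A_t$, uniformly in their position. Hence $\dim_AR_t=t$. Also, by the mass distribution principle, the measure on $R_t$ given by independent fair digits vanishes on sets of Hausdorff dimension less than $t$.

The generic $f$ has the following properties. It is non-constant on a fixed continuum in $F$, so $f(F)$ contains an interval $[b,b+a]$ with $a>0$ and $b$ rational. It satisfies Theorem \ref{thm:all}, and it satisfies Theorem \ref{thm:exceptional} for all rational $\beta$ and $s$ allowed there. Finally, it satisfies Theorem \ref{thm:prescribed} for all rational $\beta$ and all sets $aR_t+b$ with $a,b,t$ rational and $t<\beta/\alpha<1$. By the monotonicity of $R_t$ and $D_*$, for every real $t\in(0,1)$ we get
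\begin{equation}\label{eq:Rt}
\dim_Hf^{-1}(r)\le\inf_{\alpha t<\beta<\alpha}D_*(\beta,F)\qquad\text{for all }r\in aR_t+b\subset f(F).
\end{equation}

Taking $t<t(s)$ in \eqref{eq:Rt} proves ``$\ge$'' in \eqref{eq:le}. For the converse we may assume $t(s)<1$. If $\beta\in(\alpha t(s),\alpha)$ is rational, there is a rational $s'$ with $s<s'<D_*(\beta,F)$. The set in \eqref{eq:le} is contained in $N_{s'}(f)\cap f(F)$, which has dimension at most $\beta/\alpha$.

For \eqref{eq:eq} we may assume that $t=t(s)>0$. By continuity $D_*(\alpha t,F)=s$, and $t(s')<t$ for $0\le s'<s$. Thus by \eqref{eq:le} the levels $r\in f(F)$ with $\dim_Hf^{-1}(r)<s$ form a countable union of sets of dimension less than $t$. If $t<1$, let $\nu$ be the natural measure on $aR_t+b$. If $t=1$, let $\nu$ be Lebesgue measure on $[b,b+a]$. By \eqref{eq:Rt} or Theorem \ref{thm:all}, respectively, $\dim_Hf^{-1}(r)\le s$ on the support of $\nu$. As $\nu$ vanishes on sets of dimension less than $t$, equality holds $\nu$-almost everywhere, and the set in \eqref{eq:eq} has dimension at least $t$.
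\end{proof}

We conclude the section with the upper box dimension of level sets, which was studied in \cite{BM}.

\begin{theorem}\label{thm:upperbox}
Let $F$ be a self-similar set which is not totally disconnected, and let $0<\alpha<1$. The generic $f\in C_1^\alpha(F)$ satisfies $\overline{\dim}_Bf^{-1}(r)=\dim_HF-\alpha$ for almost every $r\in f(F)$.
\end{theorem}

\begin{proof}
By \cite{Fa1}, the box dimension of a self-similar set exists and equals its Hausdorff dimension, which is at least $1$ here. The upper bound follows from Lemma \ref{lem:var}, as $V_n(f)\le C2^{-n\alpha}\#\cD_n(F)$.

Fix $0<s<\dim_BF-\alpha$. By \eqref{eq:copy}, for small $\delta$ there are $b=\delta^{-\dim_BF+o(1)}$ similarities $T_i:F\to F$ of ratio at least $q=c_F\delta$, whose images are at mutual distance at least $\delta$. Let $a=\lceil q^{-\alpha}\rceil$, and fix $\delta$ so that $\lfloor b/a\rfloor>q^{-s}$. Choose labels $e(i)\in\{0,\dots,a-1\}$, using each at least $\lfloor b/a\rfloor$ times. Let $v:F\to[0,1]$ be a Lipschitz function which maps a continuum $X\subset F$ onto $[0,1]$. For a word $\mathbf i=(i_1,\dots,i_n)$ write $T_{\mathbf i}=T_{i_1}\circ\dots\circ T_{i_n}$, and set
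\[
w_n(T_{\mathbf i}x)=\sum_{j=1}^ne(i_j)a^{-j}+a^{-n}v(x)\qquad(x\in F).
\]
If two words first differ in place $j+1$, their copies of $F$ are at distance at least $q^j\delta$, and the values of $w_n$ on them differ by at most $a^{-j}\le q^{j\alpha}$. So $w_n$ extends to a function $F\to[0,1]$ with $[w_n]_\alpha\le K:=\max\{\delta^{-\alpha},[v]_\alpha\}$. Let $g$ be continuous with $\|g-w_n\|<\eta$. Then $g$ takes every value $r\in[0,1]$ with $\dist(r,a^{-n}\mathbb Z)>\eta$ on at least $\lfloor b/a\rfloor^n$ of the continua $T_{\mathbf i}(X)$, and these are $q^n$-separated.

Given a non-empty open set $\cU\subset C^\alpha_1(F)$ and $k\ge1$, apply Lemma \ref{lem:plant} with this $K$, and then take $w=w_n$ with $n$ large. As $S_i$ and $\phi_i$ do not depend on $n$, we obtain $\delta_k<2^{-k}$ and a non-empty open subset of $\cU$ consisting of functions $f$ with the following property. For all $r\in f(F)$ outside a set of measure $2^{-k}$, the set $f^{-1}(r)$ contains at least $\delta_k^{-s}$ points which are $\delta_k$-separated. The generic $f$ has such a $\delta_k$ for every $k$. By the Borel--Cantelli lemma, $\overline{\dim}_Bf^{-1}(r)\ge s$ for almost every $r\in f(F)$.
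\end{proof}

\section{Lower estimate for the thickness of microsets}\label{sec:lower}

In this section and the next, $F$ is again an arbitrary compact set.

\begin{definition}
An \emph{$N$-chain} is a subfamily $\gamma\subset\cD_N(F)$ whose union is connected. We say that $\gamma$ meets a set if its union does. It \emph{crosses} a dyadic cube $Q$ if it meets both $Q$ and $\partial(3Q)$. For $Q\in\cD_m$, a weight $\rho:\cD_{m+n}(F)\to[0,\infty)$ is \emph{$(Q,n)$-admissible} if $\sum_{P\in\gamma}\rho(P)\ge1$ for every $(m+n)$-chain $\gamma$ crossing $Q$. For $p\ge1$ put
\[
M_p(n)=\sup_Q\ \inf_\rho\sum_P\rho(P)^p,\qquad\tau_F(p)=\limsup_{n\to\infty}\frac{\log_2M_p(n)}n\in[-\infty,\infty),
\]
where $Q$ runs over all dyadic cubes and $\rho$ over the $(Q,n)$-admissible weights. Finally, let
\[
\Theta_F(\alpha)=\max\Big\{0,\ \sup_{p\ge1}\big(\tau_F(p)+(p-1)\alpha\big)\Big\}.
\]
\end{definition}

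Every $(m+n)$-chain crossing $Q$ contains one which crosses $Q$ and lies in $3Q$. So admissible weights may be assumed to be supported on cubes in $3Q$. They may also be assumed to be at most $1$, whence $\tau_F$ is non-increasing. A crossing chain has at least $2^n$ cubes, and a constant weight shows that $\tau_F(p)\le d-p$. Thus $\Theta_F$ is finite on $[0,1]$. Being a finite supremum of affine functions there, it is convex and continuous.

Let $Q_0=[0,1]^d$, and let $T_Q$ be the homothety with positive ratio which maps $Q$ onto $Q_0$. Let $\cM(F)$ be the closure, in the Hausdorff metric, of the family of non-empty sets $T_Q(F\cap5Q)$ with $Q$ dyadic. This is a compact family. Its elements are called \emph{microsets} of $F$.

The level sets of a generic function have economical covers, but these involve cubes of very different sizes. We average the covers over the levels. The H\"older condition ensures that no cube is used for too many levels.

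\begin{lemma}\label{lem:onestep}
Let $0\le\alpha<1$ and $s>\sup_{E\in\cM(F)}D_*(\alpha,E)$. If $\alpha>0$, let also $0<\alpha'<\alpha$. There is $n_0$ such that for every dyadic cube $Q$ there is a weight $\sigma_Q\ge0$, supported on the dyadic cubes $P\subset3Q$ with $2^{-n_0}\le\ell(P)/\ell(Q)\le\frac14$, with the following properties.
\begin{enumerate}[(i)]
\item If $2^{-N}\le2^{-n_0}\ell(Q)$ and an $N$-chain $\gamma$ crosses $Q$, then $\sum_{P:\,\gamma\text{ meets }P}\sigma_Q(P)\ge1$.
\item $\sum_P\sigma_Q(P)\ell(P)^s\le\ell(Q)^s$.
\item If $\alpha>0$, then $\sum_{P:\,x\in5P}\sigma_Q(P)\ell(P)^{-\alpha'}\le\ell(Q)^{-\alpha'}$ for all $x\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F\cap5Q=\emptyset$, take $\sigma_Q=0$. Otherwise, by the compactness of $\cM(F)$, it suffices to fix $E\in\cM(F)$ and treat the cubes $Q$ for which $T_Q(F\cap5Q)$ is close to $E$.

Take a bounded Lipschitz function on $\R^d$ which equals $-1$ on $Q_0$ and $2$ outside $2Q_0$. By Theorem \ref{thm:all} and Lemma \ref{lem:ext}, within $\frac12$ of it there is a continuous $u:\R^d\to\R$ such that all the sets $E\cap u^{-1}(r)$ are $\cH^s$-null, and $[u]_\alpha<\infty$ if $\alpha>0$. Note that $u^{-1}([0,1])\subset2Q_0$.

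Let $\eps>0$ be small. For each $r\in[0,1]$ choose a finite family $\cS_r$ of dyadic cubes, each meeting $E\cap u^{-1}(r)$, such that $\sum_{P\in\cS_r}\ell(P)^s<\eps$ and the interior $W_r$ of their union contains $E\cap u^{-1}(r)$. Then $W_r$ also contains $E\cap u^{-1}(r')$ for $r'$ near $r$. By compactness we can divide $[0,1]$ into finitely many closed intervals $J$, and choose points $r(J)$, so that
\[
E\cap u^{-1}(J)\subset W_{r(J)},\qquad|r'-r(J)|\le\ell(P)^\alpha\quad\text{for all }r'\in J,\ P\in\cS_{r(J)}.
\]
Define
\[
\sigma(P)=\sum_{J:\,P\in\cS_{r(J)}}|J|.
\]
Then $\sum_P\sigma(P)\ell(P)^s<\eps$. The cubes in the support of $\sigma$ meet $2Q_0$ and have side less than $\eps^{1/s}\le\frac14$, so they lie in $3Q_0$.

Suppose that $\alpha>0$. Every $J$ which contributes to $\sigma(P)$ lies within $\ell(P)^\alpha$ of $u(P)$. Hence $\sigma(P)\le C\ell(P)^\alpha$, with $C$ independent of $\eps$. For small $\eps$ this gives
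\[
\sum_{P:\,x\in5P}\sigma(P)\ell(P)^{-\alpha'}\le6^dC\sum_{j:\,2^{-j}<\eps^{1/s}}2^{-j(\alpha-\alpha')}\le1.
\]
So $\sigma_Q(P)=\sigma(T_QP)$ satisfies (ii) and (iii).

By compactness there is $\delta\in(0,1)$ such that, for each $J$, all points of $u^{-1}(J)$ within $2\delta$ of $E$ belong to $W_{r(J)}$. Let $T_Q(F\cap5Q)$ be within $\delta$ of $E$, and let $\gamma$ be a chain crossing $Q$ whose cubes have diameter less than $\delta\ell(Q)$. The connected set $T_Q(\bigcup\gamma)$ contains a point $z\in u^{-1}(J)\subset2Q_0$. This point is within $\delta$ of $T_Q(F\cap5Q)$, so $z\in W_{r(J)}$. Thus for every $J$ the chain meets $T_Q^{-1}P$ for some $P\in\cS_{r(J)}$. Since $\sum|J|=1$, we get (i) for large $n_0$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every compact $F\subset\R^d$ and $0\le\alpha<1$,
\[
\Theta_F(\alpha)\le\sup_{E\in\cM(F)}D_*(\alpha,E).
\]
\end{theorem}

\begin{proof}
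Take $s,\alpha',n_0$ as in Lemma \ref{lem:onestep}. Fix $Q\in\cD_m$ and $n\ge n_0$, and put $N=m+n$. Start with the weight $\mu$ which is $1$ on $Q$ and $0$ on all other cubes. As long as some cube $P$ of generation at most $N-n_0$ has $\mu(P)>0$, take one of least generation, add $\mu(P)\sigma_P$ to $\mu$, and set the weight of $P$ to zero. The process ends with a weight supported on generations in $(N-n_0,N]$.

The weight $\mu$ satisfies the inequalities (i)--(iii) for $Q$ and this $N$ at the start, and every step preserves them. For (ii) this is immediate. For (iii), observe that $5P'\subset5P$ whenever $\sigma_P(P')>0$. For (i), observe that a chain which crosses $Q$ and meets a cube $P$ with $\ell(P)\le\ell(Q)/4$ cannot lie in $3P$, so it crosses $P$.

For the final weight, (ii) gives $\sum_P\mu(P)\le2^{ns}$. If $\alpha>0$, then (iii) gives $\mu(P)\le2^{-(n-n_0)\alpha'}$. By (i), the weight
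\[
\rho(R)=\sum_{P:\,P\cap R\ne\emptyset}\mu(P)\qquad(R\in\cD_N(F))
\]
is $(Q,n)$-admissible. Each $R$ meets boundedly many cubes of the support of $\mu$, and conversely. So $\sum\rho\le C2^{ns}$ and, if $\alpha>0$, also $\max\rho\le C2^{-n\alpha'}$, with $C$ independent of $Q$ and $n$.

For $\alpha>0$ we conclude that $\tau_F(p)\le s-(p-1)\alpha'$ for all $p\ge1$, and we let $\alpha'\to\alpha$. For $\alpha=0$ we conclude that $\tau_F(p)\le\tau_F(1)\le s$. In both cases $\Theta_F(\alpha)\le s$.
\end{proof}

\section{Upper estimate for the thickness}\label{sec:upper}

To construct H\"older functions with small level sets, we need admissible weights whose maximum and sum are small at the same time. The definition of $\tau_F$ supplies a different weight for each $p$, and controls only its $\ell^p$ norm. We compose these weights over many scales, choosing $p$ separately in each cube. Where the weight accumulated so far is too large we use a large $p$, and where it is small we use $p=1$.

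\begin{lemma}\label{lem:balanced}
Let $0\le\alpha<1$, $s>\Theta_F(\alpha)$ and $\theta>0$. There is $N\ge1$ such that every dyadic cube $Q$ has a $(Q,N)$-admissible weight $\rho_Q$ with
\[
\max_P\rho_Q(P)\le\theta2^{-N\alpha},\qquad\sum_P\rho_Q(P)\le\theta2^{Ns}.
\]
\end{lemma}

\begin{proof}
As $\Theta_F$ is continuous, we can choose $\beta\in(\alpha,1)$ and $s_0$ with $\Theta_F(\beta)<s_0<s$. Choose $\eps>0$ and then a positive integer $q$ so that
\[
s_1:=s_0+(d+1)\eps<s,\qquad\beta_1:=\frac{q\eps\beta-s_1}{1+q\eps}>\alpha.
\]
Put $p_j=1+j\eps$ for $0\le j\le q$. Let $n\ge2$ be large, in particular $3^d<2^{n(\beta_1-\alpha)}$ and $3^d2^{-n}\le\frac12$, and put $A=(d+1)n$.

For every dyadic cube $P$ and every $j$ there is a $(P,n)$-admissible weight $\sigma_{P,j}$, supported on cubes in $3P$, whose non-zero values lie in $[2^{-A},1]$, and which satisfies
\begin{equation}\label{eq:pj}
\sum_{P'}\sigma_{P,j}(P')^{p_j}\le2^{n(s_0-(p_j-1)\beta)}.
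\end{equation}
Indeed, start with a nearly optimal weight supported in $3P$. Deleting its values below $2^{-A}$ removes total weight at most $3^d2^{dn-A}\le\frac12$. Double what remains and truncate at $1$. Since $\tau_F(p_j)<s_0-(p_j-1)\beta$, we get \eqref{eq:pj} for large $n$.

Define
\[
j(x)=\min\{q,\max\{0,\lfloor x/A\rfloor\}\},\qquad\Phi(x)=\eps\int_0^xj(y)\,dy\qquad(x\in\R).
\]
Then
\begin{gather}
\Phi(x)\ge\max\{0,q\eps(x-qA)\},\label{eq:Phi1}\\
\Phi(x+z)\le\Phi(x)+(p_{j(x)}-1)z+\eps A\qquad(|z|\le A).\label{eq:Phi2}
\end{gather}

Fix $Q\in\cD_m$. We assign masses $\mu(w)>0$ to certain sequences $w=(P_0,\dots,P_k)$, where $P_0=Q$ and $P_i\in\cD_{m+in}(F)$ for $i\ge1$. We call $k$ the length of $w$. The sequence of length $0$ has mass $1$. If $w$ has been given a mass, put
\[
x(w)=\log_2\mu(w)+kn\beta,\qquad\sigma_w=\sigma_{P_k,j(x(w))},
\]
and let $\mu(wP)=\mu(w)\sigma_w(P)$ for every $P$ with $\sigma_w(P)>0$. The increment $x(wP)-x(w)=\log_2\sigma_w(P)+n\beta$ lies in $[-A,A]$. So \eqref{eq:Phi2} and \eqref{eq:pj}, with $p=p_{j(x(w))}$, give
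\begin{align*}
\sum_P\mu(wP)2^{\Phi(x(wP))}&\le\mu(w)2^{\Phi(x(w))+\eps A}\sum_P\sigma_w(P)^p\,2^{n\beta(p-1)}\\
&\le2^{ns_1}\mu(w)2^{\Phi(x(w))}.
\end{align*}
Put $N=kn$. By induction, the sum of $\mu(w)2^{\Phi(x(w))}$ over the sequences of length $k$ is at most $2^{Ns_1}$. For these sequences, the two bounds in \eqref{eq:Phi1} yield
\[
\sum_w\mu(w)\le2^{Ns_1},\qquad\mu(w)\le2^{qA}2^{-N\beta_1}.
\]

Let $\rho_Q(P)$ be the total mass of the sequences of length $k$ which end in $P$. Since $P_{i+1}\subset3P_i$, there are at most $3^{dk}$ of them. Thus
\[
\sum\rho_Q\le2^{Ns_1},\qquad\max\rho_Q\le3^{dk}2^{qA}2^{-N\beta_1},
\]
and both required bounds hold for large $k$, independently of $Q$.

It remains to check admissibility. Let $\gamma$ be an $(m+N)$-chain crossing $Q$, and let $\gamma_i$ consist of the ancestors of its cubes in generation $m+in$. Each $\gamma_i$, $1\le i\le k$, is a chain crossing $Q$. Moreover $\gamma_{i+1}$ meets every $P\in\gamma_i$, and crosses it because $\ell(P)\le\ell(Q)/4$. By induction on the length, the sequences with $P_i\in\gamma_i$ for all $i\ge1$ have total mass at least $1$. Hence $\sum_{P\in\gamma}\rho_Q(P)\ge1$.
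\end{proof}

\begin{theorem}\label{thm:upper}
For every compact $F\subset\R^d$ and $0\le\alpha<1$ we have $\DB(\alpha,F)\le\Theta_F(\alpha)$.
\end{theorem}

\begin{proof}
Fix $s'>s>\Theta_F(\alpha)$. Apply Lemma \ref{lem:balanced} with a small $\theta\le\frac12$ which depends only on $d$, and put $L=N+4$. For a bounded function $g$ on $F$ write $\omega(g,P)=\osc(g,F\cap11P)$.

\medskip
\noindent{\bf Step 1.} Cutoff functions.
\medskip

Let $Q\in\cD_m(F)$. For $P\in\cD_{m+N}(F)$ let $v(P)$ be the minimum of $1$ and of the $\rho_Q$-weights of all $(m+N)$-chains which contain $P$ and meet $Q$. If $P\not\subset3Q$, then $v(P)=1$ by admissibility. If $P$ meets $Q$, then $v(P)\le\frac12$. If $P$ meets $P'$, then $v(P')\le v(P)+\rho_Q(P')$.

For $x\in F$ choose a cube $P_x\in\cD_{m+N}(F)$ containing $x$, and put $u_Q(x)=1-v(P_x)$. This step function vanishes outside $3Q$ and is at least $\frac12$ on $F\cap Q$. If $R\in\cD_{m+L}(F)$ and $x,y\in F\cap11R$, then $P_x$ meets $P_y$, as $11<2^4$. Hence $\omega(u_Q,R)\le\max\{\rho_Q(P):P\cap11R\ne\emptyset\}$, and so
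\begin{equation}\label{eq:cutoff}
\max_R\omega(u_Q,R)\le\theta2^{-N\alpha},\qquad\sum_R\omega(u_Q,R)\le C_d\,\theta2^{Ns}.
\end{equation}

\medskip
\noindent{\bf Step 2.} An averaging operator.
\medskip

Choose points $x_Q\in F\cap Q$ and define
\[
\psi_Q=\frac{u_Q}{\sum_{Q'\in\cD_m(F)}u_{Q'}},\qquad\Pi_mg=\sum_{Q\in\cD_m(F)}g(x_Q)\psi_Q.
\]
The value $\Pi_mg(x)$ is a convex combination of values of $g$ at points within $2\cdot2^{-m}$ of $x$ in the maximum norm. The denominator is at least $\frac12$, so
\[
\sum_Q|\psi_Q(x)-\psi_Q(y)|\le4\sum_Q|u_Q(x)-u_Q(y)|.
\]
Let $R\in\cD_{m+L}(F)$, and let $P\in\cD_m(F)$ be its ancestor. Then $11R\subset3P$, so only cubes $Q\subset7P$ have $u_Q\not\equiv0$ on $F\cap11R$. Subtracting the constant $g(x_P)$ from $g$, we get
\[
\omega(\Pi_mg,R)\le4\,\omega(g,P)\sum_{Q\in\cD_m(F),\ Q\subset7P}\omega(u_Q,R).
\]
For small $\theta$, this and \eqref{eq:cutoff} give
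\begin{equation}\label{eq:contract}
\max_R\omega(\Pi_mg,R)\le2^{-L\alpha-1}\max_P\omega(g,P),\qquad\sum_R\omega(\Pi_mg,R)\le2^{Ls}\sum_P\omega(g,P).
\end{equation}

\medskip
\noindent{\bf Step 3.} Iteration.
\medskip

Let $f$ be $M$-Lipschitz, with $[f]_\alpha<1$ if $\alpha>0$. Take a large $m$, and put $m_j=m+jL$, $g_0=f$ and $g_{j+1}=\Pi_{m_j}g_j$. By \eqref{eq:contract},
\[
\|g_{j+1}-g_j\|\le\max_{P\in\cD_{m_j}(F)}\omega(g_j,P)\le CM2^{-m}2^{-j}2^{-jL\alpha},
\]
where $C=11\sqrt d$. So $g_j$ converges uniformly to a function $g$ with $\|g-f\|\le2CM2^{-m}$. The value $g(x)$ lies in the closed convex hull of the values of $g_j$ within $4\cdot2^{-m_j}$ of $x$ in the maximum norm. Therefore
\begin{equation}\label{eq:osclimit}
\osc(g,F\cap3P)\le\omega(g_j,P)\qquad(P\in\cD_{m_j}(F)).
\end{equation}
In particular $g$ is continuous.

Suppose that $\alpha>0$. If $2^{-m_{j+1}}<|x-y|\le2^{-m_j}$ for some $j\ge0$, then \eqref{eq:osclimit} gives
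\[
|g(x)-g(y)|\le CM2^{-m}2^{-jL\alpha}\le CM2^L2^{-m(1-\alpha)}|x-y|^\alpha.
\]
If $|x-y|>2^{-m}$, then
\[
|g(x)-g(y)|\le\big([f]_\alpha+4CM2^{-m(1-\alpha)}\big)|x-y|^\alpha.
\]
Thus $g\in C_1^\alpha(F)$ for large $m$.

\medskip
\noindent{\bf Step 4.} Passing to the generic function.
\medskip

By \eqref{eq:contract} and \eqref{eq:osclimit}, $V_{m_j}(g)\le2^{jLs}\sum_{P\in\cD_m(F)}\omega(f,P)$, which is less than $2^{m_js'}$ for large $j$. So the functions $g\in C_1^\alpha(F)$ with $V_n(g)<2^{ns'}$ for infinitely many $n$ are dense. They form a $G_\delta$ set, as each $V_n$ is continuous. By Lemma \ref{lem:var}, $\DB(\alpha,F)\le s'$.
\end{proof}

\section{Exact formulas and phase transition}\label{sec:exact}

Call $F$ \emph{piecewise quasi-self-similar} if there is $C$ such that each set $T_Q(F\cap5Q)$, with $Q$ dyadic, is a union of at most $C$ sets, each of them a $C$-bi-Lipschitz image of a compact subset of $F$. Self-similar sets with the OSC have this property. Indeed, $F\cap5Q$ is then covered by boundedly many cylinder sets of diameter comparable to $\ell(Q)$; see \cite[Lemma 9.2 and the proof of Theorem 9.3]{Fa2}.

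\begin{theorem}\label{thm:formula}
Let $F$ be piecewise quasi-self-similar, for instance a self-similar set with the OSC. Then
\[
D_*(\alpha,F)=\DB(\alpha,F)=\Theta_F(\alpha)\qquad\text{for all }0\le\alpha<1.
\]
In particular, $D_*(\cdot,F)$ is convex and continuous on $[0,1)$.
\end{theorem}

\begin{proof}
A Hausdorff limit of graphs of $C$-bi-Lipschitz maps is again such a graph. Passing to subsequences, we see that every microset is a union of at most $C$ bi-Lipschitz images of compact subsets of $F$. Theorems \ref{thm:upper} and \ref{thm:lower} and Lemma \ref{lem:stable} now give
\[
D_*(\alpha,F)\le\DB(\alpha,F)\le\Theta_F(\alpha)\le\sup_{E\in\cM(F)}D_*(\alpha,E)\le D_*(\alpha,F).\qedhere
\]
\end{proof}

Some hypothesis is needed here. There is a compact set whose thickness jumps at $0$ \cite[Theorem 3.2]{BMV1}, and one with $D_*\ne\DB$ \cite[Section 3]{BM}.

\begin{theorem}\label{thm:final}
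Let $F$ be a self-similar set with the OSC which is not totally disconnected, and put
\[
\alpha_0=\inf_{p>1}\frac{\tau_F(1)-\tau_F(p)}{p-1}.
\]
\begin{enumerate}[(a)]
\item We have $\dim_{tH}F=1+\tau_F(1)$. Here $M_1(n)$ is the largest number of $(m+n)$-chains which cross the same cube of some generation $m$ and pairwise have no cube in common.
\item For $0\le\alpha<1$ we have $D_*(\alpha,F)=D_*(0,F)$ if and only if $\alpha\le\alpha_0$. Thus $F$ has a phase transition inside $(0,1)$ if and only if $0<\alpha_0<1$, and then $D_*(\cdot,F)$ is strictly increasing on $[\alpha_0,1)$.
\item Let $0<\alpha<1$. The generic $f\in C_1^\alpha(F)$ satisfies \eqref{eq:intro3} for all $s$ with $D_*(0,F)\le s\le D_*(\alpha,F)$. It has no level set of dimension above $D_*(\alpha,F)$, and the levels in $f(F)$ with level sets of dimension below $D_*(0,F)$ form a set of dimension $0$.
\end{enumerate}
\end{theorem}

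\begin{proof}
A continuum in $F$ gives chains of all large generations crossing a fixed cube. So $\tau_F(1)\ge0$, and $\Theta_F(0)=\tau_F(1)$. Since $\dim_{tH}F\ge1$, the first part of (a) follows from Theorems \ref{thm:formula} and \ref{thm:known}(a). The second part is Menger's theorem: disjoint crossing chains give a lower bound for the sum of an admissible weight, and the indicator of a minimal separating family of cubes attains it.

For $s\ge\tau_F(1)$, the inequality $\Theta_F(\beta)\le s$ is equivalent to
\[
\beta\le\inf_{p>1}\frac{s-\tau_F(p)}{p-1}.
\]
With $s=\tau_F(1)$ and convexity, this gives (b). It also identifies the function $t(s)$ of Theorem \ref{thm:spectrum} with the right-hand side of \eqref{eq:intro3}. Hence (c) follows from Theorems \ref{thm:all}, \ref{thm:spectrum} and \ref{thm:formula}.
\end{proof}

\begin{remark}
Taking $s=D_*(0,F)$ in (c), we see that the levels at which the generic H\"older function does as well as the generic continuous function form a set of dimension $\min\{1,\alpha_0/\alpha\}$. So a phase transition at $\alpha_0$ leaves a trace in the generic function for every $\alpha\in(\alpha_0,1)$.

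For the Sierpi\'nski triangle, the bounds of \cite{BMV3} give $D_*(\beta,\Delta)\sim\beta/\log_2(1/\beta)$ as $\beta\to0+$. By \eqref{eq:eq}, the generic $f\in C_1^\alpha(\Delta)$ satisfies
\[
\dim_H\{r\in f(\Delta):\dim_Hf^{-1}(r)=s\}\sim\frac{s\log_2(1/s)}\alpha\qquad(s\to0+).
\]
\end{remark}

\begin{remark}
Let $F$ be as in Theorem \ref{thm:final}, and let $p_F=\inf\{p\ge1:\tau_F(p)<0\}$. This critical exponent of combinatorial modulus is the Ahlfors regular conformal dimension of $F$; see \cite{CP,Ki,Mu}. Theorem \ref{thm:formula} gives
\[
p_F\le1+\frac{D_*(\alpha,F)}\alpha\qquad(0<\alpha<1).
\]
Moreover, $p_F=1$ if and only if $D_*(\alpha,F)=o(\alpha)$ as $\alpha\to0+$. One direction follows from the inequality. For the other, let $p_F=1$ and $\eps>0$. H\"older's inequality gives $\tau_F(1)\le\tau_F(p)/p+d(1-1/p)$, so $\tau_F(1)\le0$. Hence the exponents $p\le1+\eps$ contribute at most $\eps\alpha$ to $\Theta_F(\alpha)$. For $p>1+\eps$ we have $\tau_F(p)\le\min\{\tau_F(1+\eps),d-p\}$, so all these exponents contribute negative values once $\alpha$ is small.
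\end{remark}

\begin{remark}
Apart from Theorem \ref{thm:all}, our results do not cover the Lipschitz case $\alpha=1$. We also do not know whether $D_*=\DB$ for all self-similar sets with overlaps, whose microsets can be larger than the set itself. Theorems \ref{thm:spectrum} and \ref{thm:upperbox} do hold for these sets, as their proofs use no separation condition.
\end{remark}

\end{document}
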